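\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}

\begin{document}
\title[Morse index of Toda systems]{An index formula for singular Toda systems\\ on compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a solution of the Toda system of a simple Lie algebra on a compact Riemann surface, with arbitrary conic sources. We attach to $u$ a Hermitian form $D$, given by a finite part integral, on a finite dimensional space of accessory parameters. We prove that the Morse index of $u$ is an explicit Riemann--Roch number minus the number of non-positive eigenvalues of $D$, and we compute the nullity as well. In particular the index equals the total mass divided by $2\pi$, up to an error independent of the weights and of the conformal structure. Sharp index bounds also hold for non-integrable Toda systems under a curvature condition. Lin and Wang had related the Hessian and the finite part invariant at bubbling configurations on tori. The formula gives such a relation at every solution, in every genus and rank.
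\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g$, let $S\subset X$ be finite, and put $X^\times=X\setminus S$. Let $\g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\h$, positive roots $R^+$, simple roots $\alpha_i$, coroots $h_i$ and exponents $m_1,\dots,m_r$. Put $a_{ij}=\alpha_i(h_j)$. We study the \emph{singular Toda system}
\begin{equation}\label{toda}
\Delta u_i+\sum_{j=1}^r a_{ij}e^{u_j}=4\pi\sum_{p\in S}\gamma_i(p)\,\delta_p,\qquad \gamma_i(p)>-1,\quad 1\le i\le r.
\end{equation}
The unknowns are smooth conformal metrics $e^{u_i}|dz|^2$ on $X^\times$ such that $u_i-2\gamma_i(p)\log|z|$ is bounded in a coordinate centered at $p$. For $r=1$ a solution is a spherical metric with conic points. The basic case is the mean field equation on a flat torus $E$,
\begin{equation}\label{mfe}
\Delta u+e^u=\rho\,\delta_0 .
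\end{equation}

Fix an invariant form $(\ ,\ )$ on $\g$ which is positive on the real span $\h_{\mathbb R}$ of the coroots. The linearized system $\Delta\phi_i+\sum_j a_{ij}e^{u_j}\phi_j=0$, with $\phi_i=\alpha_i(\xi)$, belongs to the quadratic form
\begin{equation}\label{Q}
Q(\xi)=\int_X\Big(|d\xi|^2-\sum_{j=1}^r\frac{2}{(\alpha_j,\alpha_j)}\,e^{u_j}|\alpha_j(\xi)|^2\Big)dx\,dy,\qquad \xi\in H^1(X;\h_{\mathbb R}).
\end{equation}
Write $\ind(u)$ and $\nul(u)$ for its Morse index and nullity. The usual mean field functional, which is invariant under adding constants, has Morse index $\ind(u)-r$. These numbers govern bifurcation and the contribution of $u$ to the Leray--Schauder degree.

When $\rho\to8\pi n$, blowing up solutions of \eqref{mfe} concentrate at a critical point $a$ of the multiple Green function $G_n$ of \cite{CLW}. There the Hessian is controlled by a regularized integral $D(a)$.
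\medskip

\noindent\textbf{Theorem A.} \cite{LW} {\it At a trivial critical point $a$ of $G_n$ one has $\det D^2G_n(a)=(-1)^nc_aD(a)$, where $c_a\ge0$ vanishes exactly at the singular points of the Lam\'e curve.}
\medskip

Away from bubbling, information on the linearized equation has come case by case. For \eqref{mfe} with $\rho=8\pi n$, Chen and Lin \cite{CL} used finite part integrals to show that the kernel is one dimensional. Chou, Wang and Wu \cite{CWW} proved this for even solutions, and for more general equations, by cutting the torus into hemispheres. Chen and Zhang \cite{CZ} treated rectangular tori. For general spherical metrics, Karpukhin and Zhu \cite{KZ} characterized the presence of extra Jacobi fields, following the work of Montiel--Ros \cite{MR} and Ejiri--Kotani \cite{EK} on branched covers. In higher rank, degree formulas are now available for $\mathfrak{sl}_3$ \cite{LLWYZ}, and the basic non-degeneracy result is the following.
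\medskip

\noindent\textbf{Theorem B.} \cite{LWY} {\it For $\g=\mathfrak{sl}_N$, consider the finite mass solutions on $\mathbb C$ with a single source. Every bounded solution of the linearized system is tangent to the family of these solutions.}
\medskip

This leaves the question behind Theorem A: \emph{what are the index and the nullity of an arbitrary solution, and which geometric quantity decides them?}

To state the answer, recall that a solution $u$ defines a flat unitary bundle $V$ on $X^\times$ with fiber $\g$. It comes from a Fuchsian differential equation, called an \emph{oper}. For \eqref{mfe} this is the Lam\'e equation. The accessory parameters of the oper vary in
\[
\Q=\bigoplus_{j=1}^rH^0\big(X,K^{m_j+1}(m_jS)\big),
\]
where $K$ is the canonical bundle. Each $q\in\Q$ gives a holomorphic $V$-valued $1$-form $\hat q$, whose periods are the first variation of the monodromy. Let $\B\subset\Q$ consist of those $q$ for which $\hat q$ has no residues. On $\B$ we define a Hermitian form by Hadamard's finite part
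\begin{equation}\label{Ddef}
D(q,q)=\operatorname{f.p.}\int_X|\hat q|^2 .
\end{equation}
Details are in \S\ref{s:D}. We use four integers:
\begin{itemize}
\item $d_-$ and $d_0$, the numbers of negative and of zero eigenvalues of $D$;
\item $b$, the dimension of the space $\B_0\subset\B$ of those $q$ for which $\hat q$ is exact, so that $b\le d_0$;
\item $c$, the dimension of the space of flat sections of $V$, that is, of the centralizer of the monodromy.
\end{itemize}
For a root $\alpha=\sum n_i\alpha_i$ put $\hgt\alpha=\sum n_i$ and $\gamma_\alpha=\sum n_i\gamma_i$. Set
\begin{align*}
\kappa&=(1-g)\sum_j m_j^2+\sum_{p\in S}\sum_{\alpha\in R^+}\lceil\gamma_\alpha(p)\rceil,\\
\kappa'&=(1-g)\sum_j (m_j+1)^2+\sum_{p\in S}\sum_{\alpha\in R^+}\lfloor\gamma_\alpha(p)\rfloor .
\end{align*}

\begin{theorem}\label{main}
Every solution $u$ of \eqref{toda} satisfies
\[
\ind(u)=\kappa-d_--d_0,\qquad \nul(u)=c+d_0+b .
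\]
In particular, if $c=0$, then $u$ is non-degenerate if and only if $D$ is, and in that case $(-1)^{\ind(u)}=(-1)^\kappa\operatorname{sgn}\det D$.
\end{theorem}

There is no restriction on the weights, the mass or the monodromy. The last identity is the counterpart of Theorem A for actual solutions. Since $\Q$ does not depend on the weights, the index is confined to a window of fixed length, however large the mass is.

\begin{corollary}\label{weyl}
Suppose that $2g-2+|S|>0$, and let $d=(g-1)\dim\g+|S|\,|R^+|$. Then every solution of \eqref{toda} has $\kappa-d\le\ind(u)\le\kappa$ and $\nul(u)\le c+2d$. Moreover
\[
\Big|\ind(u)-\frac1{2\pi}\sum_j\int_Xe^{u_j}\,dx\,dy\Big|\le(g+|S|)\dim\g .
\]
\end{corollary}

Part of the argument does not need integrability. Given smooth real $2$-forms $k_i\,dx\wedge dy$ on $X$, consider
\begin{equation}\label{todak}
\Delta u_i+\sum_j a_{ij}e^{u_j}=4\pi\sum_{p\in S}\gamma_i(p)\,\delta_p-k_i .
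\end{equation}
Every mean field Toda system with smooth positive potentials takes this form once the potentials and a background metric are absorbed into $e^{u_i}$. The form $Q$ is still given by \eqref{Q}.

\begin{theorem}\label{compare}
Let $u$ solve \eqref{todak}.
\begin{itemize}
\item[(1)] If all $k_i\ge0$, then $\ind(u)\le\kappa$.
\item[(2)] If all $k_i\le0$, then $\ind(u)+\nul(u)\ge\kappa'$.
\end{itemize}
\end{theorem}

Both bounds are attained for every $\g$ (Example \ref{ex:two}). For $r=1$, $g=0$ and $S=\emptyset$, part (1) is the Lichnerowicz bound $\lambda_1\ge2$ for curvature at least $1$. Theorem \ref{main} also gives Theorem B for all simple Lie algebras, together with the index, and it gives non-degeneracy for $\mathfrak{sl}_N$ with any number of integer sources on a circle (Example \ref{ex:int}). We do not determine the signature of $D$ in general, and we do not count solutions.

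Here is the plan. In \S\ref{s:flat} we recall the flat bundle and the oper, which are classical \cite{DS,BD,Do}. We also record the $L^2$ theory that is needed, which is of a standard kind (cf.~\cite{Zu}). In \S\ref{s:D} we identify $D$ with the intersection form on a space of closed $L^2$ forms. The use of finite parts is suggested by \cite{LW,CL}. The new step is in \S\ref{s:proof}. We build a space with an indefinite inner product which has exactly $\kappa$ negative squares, and in which $Q$ and $D$ live on mutually orthogonal subspaces. The paper ends with examples.

\section{Toda systems, flat bundles and opers}\label{s:flat}

Let $e_j,f_j,h_j$ be Chevalley generators and put $f=\sum f_j$. Let $\g=\bigoplus\g_k$ be the grading by height, and put $\mathfrak n=\g_{\ge1}$, $\mathfrak b=\g_{\ge0}$. Let $x\mapsto x^*$ be the antilinear anti-involution with $e_j^*=f_j$. We use two facts due to Kostant \cite{Ko}.
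\begin{itemize}
\item The map $\ad f$ is injective on $\mathfrak n$. Also $\mathfrak b=\mathfrak v\oplus[f,\mathfrak n]$, where $\mathfrak v$ is the centralizer of the raising element of the principal $\mathfrak{sl}_2$ through $f$ which defines the grading. It has a basis $v_j\in\g_{m_j}$.
\item For $k\ge1$, $\dim\g_k$ is the number of $j$ with $m_j\ge k$. Hence $|R^+|=\sum m_j$ and $\sum_{\alpha\in R^+}(2\hgt\alpha-1)=\sum m_j^2$.
\end{itemize}

Let $u$ solve \eqref{todak}. Define $w\in\h_{\mathbb R}$ by $e^{\alpha_j(w)}=\frac14e^{u_j}$, and put $\Theta=\sum_je^{\alpha_j(w)}e_j$. On $X^\times$ consider
\[
V=\bigoplus_kV_k,\qquad V_k=\g_k\otimes K^k,\qquad \langle x,y\rangle=(e^{-\ad w}x,y^*).
\]
The Chern connection is $\nabla^0=d-\ad w_z\,dz$, and $\ad\Theta$ is the adjoint of $\ad f$. Therefore
\begin{equation}\label{nabla}
\nabla=\nabla^0+\ad f\,dz-\ad\Theta\,d\bar z
\end{equation}
is a unitary connection. Direct computation gives
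\[
[\nabla_z,\nabla_{\bar z}]=\ad F,\qquad F=w_{z\bar z}+\sum_je^{\alpha_j(w)}h_j,\qquad \alpha_i(F)=-\tfrac14k_i .
\]
So $\nabla$ is flat for solutions of \eqref{toda}. It preserves both $\langle\ ,\ \rangle$ and $(\ ,\ )$. Hence it commutes with the conjugation defined by $\langle x,y\rangle=-(x,\bar y)$, which exchanges $V_k$ and $V_{-k}$.

Near $p\in S$ we often use the coordinate $t=\log z$ on a half cylinder. Define $\theta\in\h_{\mathbb R}$ by $\alpha_i(\theta)=1+\gamma_i(p)>0$. The bounded function $u_i-2\gamma_i(p)\log|z|$ has Laplacian in $L^s$ for some $s>1$, so it is H\"older continuous. Interior estimates on the cylinder then show that, in the coordinate $t$,
\begin{equation}\label{asym}
w=2\theta\operatorname{Re}t+\text{const}+O(|z|^\epsilon)
\end{equation}
for some $\epsilon>0$. The same error bound holds for all derivatives in $t$ and $\bar t$.

Fix a smooth area form $dA$ on $X$ and put $d\mu=dA+\sum_je^{u_j}dx\,dy$. The $L^2$ norm of a $1$-form is conformally invariant, and $\nabla-\nabla^0$ is bounded from $L^2(\mu)$ to $L^2$. Let $W(V)$ be the Hilbert space of sections with $\nabla^0\sigma\in L^2$ and $\sigma\in L^2(\mu)$. It splits according to the root spaces, and $W(V_0)=H^1(X;\h)$.

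\begin{lemma}\label{sob}
Every distributional section $\sigma$ on $X^\times$ with $\nabla\sigma\in L^2$ lies in $W(V)$. The embedding $W(V)\subset L^2(\mu)$ is compact, and $C_c^\infty(X^\times,V)$ is dense in $W(V)$.
\end{lemma}

\begin{proof}
By Kato's inequality $|\sigma|$ has finite Dirichlet integral. Points have zero capacity, so $|\sigma|\in H^1(X)$, and $|\sigma|\in L^s(X)$ for all finite $s$. The density of $\mu$ lies in $L^{s_0}$ for some $s_0>1$. This proves the first claim. It also shows that a bounded set of $W(V)$ has uniformly small $L^2(\mu)$ norm near $S$, so compactness follows from Rellich's theorem. For density, replace $\sigma$ by $\sigma\min(1,M/|\sigma|)$, multiply by logarithmic cut-off functions, and mollify.
\end{proof}

On $V$-valued $L^2$ one-forms we use the indefinite Hermitian form
\[
I(a,a')=\int_X\big(\langle a_z,a'_z\rangle-\langle a_{\bar z},a'_{\bar z}\rangle\big)dx\,dy .
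\]
Integration by parts and Lemma \ref{sob} give
\begin{equation}\label{boch}
I(\nabla\sigma,\nabla\sigma')=\int_X\langle[F,\sigma],\sigma'\rangle\,dx\,dy,\qquad\sigma,\sigma'\in W(V).
\end{equation}

\begin{lemma}\label{RR}
The operator $\bar\p:W(V_{\ge1})\to L^2\Omega^{0,1}(V_{\ge1})$ is Fredholm of index $-\kappa$. The operator $\bar\p:W(V_{\le0})\to L^2\Omega^{0,1}(V_{\le0})$ is Fredholm of index $\kappa'$.
\end{lemma}

\begin{proof}
Consider the line bundle of a root $\alpha$, of height $k$. Its curvature is bounded by a multiple of $d\mu$. So the analogue of \eqref{boch} for $\nabla^0$ gives
\[
\|\sigma\|_W\le C\big(\|\bar\p\sigma\|+\|\sigma\|_{L^2(\mu)}\big).
\]
By Lemma \ref{sob}, the kernel is finite dimensional and the range is closed.

Near $p$ the section $\phi\,dz^k$ has norm comparable to $|\phi|\,|z|^{-\gamma_\alpha(p)}$. If it is holomorphic and lies in $W$, its norm is in every $L^s$, so $\phi$ is meromorphic of order at least $\gamma_\alpha(p)$. Conversely, such a section lies in $W$ by \eqref{asym}. Hence the kernel is $H^0(X,L)$, where
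\[
L=K^k\Big(-\sum_p\lceil\gamma_\alpha(p)\rceil\,p\Big).
\]
The dual of the cokernel consists of the holomorphic $\psi\,dz^{1-k}$ on $X^\times$ with $\psi\,|z|^{\gamma_\alpha(p)}\in L^2$ near each $p$. This space is $H^0(X,K\otimes L^{-1})$. By Riemann--Roch the index is
\[
(2k-1)(g-1)-\sum_p\lceil\gamma_\alpha(p)\rceil .
\]
On $V_0$ the index is $r(1-g)$. Summing over the positive roots, or over $V_0$ and the negative roots, proves the lemma.
\end{proof}

For the rest of this section and in \S\ref{s:D}, $u$ solves \eqref{toda}. In a coordinate chart there is a unique gauge transformation $n$ with values in $\exp\mathfrak n$ which turns $\nabla_z$ into
\begin{equation}\label{oper}
\p_z+\ad(f+P),\qquad P\in\mathfrak v .
\end{equation}
The entries of $n$ and $P$ are polynomials in $w_z,w_{zz},\dots$. This is the \emph{Drinfeld--Sokolov gauge} \cite{DS}. Under a change of coordinate it changes by an element of the Borel subgroup of the principal $SL_2$. Hence the subbundle $n^{-1}\mathfrak v\subset V$ is globally defined and is identified with $\bigoplus_jK^{m_j}$; see \cite{BD} or \cite[\S4.2]{Fr}.

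\begin{lemma}\label{DS}
In this gauge, every $\mathfrak b$-valued distribution $a$ is uniquely of the form $a=q+\nabla_zs$, with $q$ valued in $\mathfrak v$ and $s$ valued in $\mathfrak n$. Both are linear differential expressions in $a$, with coefficients polynomial in $P$ and its derivatives.
\end{lemma}

\begin{proof}
In degree $k\ge0$ the equation reads $q_k+[f,s_{k+1}]=a_k+(\text{terms in }s_1,\dots,s_k)$. Solve it by induction on $k$, using $\mathfrak b=\mathfrak v\oplus[f,\mathfrak n]$ and the injectivity of $\ad f$.
\end{proof}

In the same gauge $\nabla_{\bar z}=\p_{\bar z}+\ad C$ with $C\in\mathfrak n$. Flatness says $\nabla_zC=\p_{\bar z}P$. By Lemma \ref{DS}, $C=0$ and $P$ is holomorphic. Thus \eqref{oper} is a holomorphic differential equation, the \emph{oper} of $u$. For $\g=\mathfrak{sl}_N$ it is equivalent to a scalar equation of order $N$.

Near $p$, in the coordinate $t$, \eqref{asym} shows that $n^{\pm1}$ and $P$ are bounded together with all their derivatives. So $P$ is a convergent power series in $z=e^t$. Also $f+P(0)$ is conjugate to $f-\theta$. The eigenvalues of $\ad(f+P(0))$ are therefore $0$ and the numbers $\pm\alpha(\theta)$, $\alpha\in R^+$.

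\section{The invariant $D$ and its geometric meaning}\label{s:D}

For $q=(q_j)\in\Q$ put
\[
\hat q=n^{-1}\Big(\sum_jq_jv_j\Big)dz .
\]
This is a closed $(1,0)$-form on $X^\times$ with values in $V_{\ge0}$. It is the variation of the oper obtained by adding $\sum q_jv_j$ to $P$. In the coordinate $t$, the bound on the poles in the definition of $\Q$ says exactly that $q_j=O(z)$.

In a flat unitary frame near $p$, the form $\hat q$ is holomorphic and of moderate growth. So
\begin{equation}\label{exp}
\hat q=\sum_\beta c_\beta z^\beta\,\frac{dz}z,
\end{equation}
where the exponents $\beta$ are real, bounded below, and lie in finitely many classes modulo $\mathbb Z$. Coefficients from different classes are orthogonal, because they lie in different eigenspaces of the local monodromy. We call $c_0$ the \emph{residue}. It vanishes if and only if $\hat q$ is exact on a punctured neighborhood of $p$.

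\begin{definition}
Let $\B$ be the space of $q\in\Q$ whose residues all vanish. For $q\in\B$, let $D(q,q)$ be the constant term, as $\varepsilon\to0$, of the integral of $|\hat q|^2$ over the complement of the discs $|z|<\varepsilon$ around $S$.
\end{definition}

For $q\in\B$ choose a primitive $\sigma_p$ of $\hat q$ near each $p$, and cut-off functions $\chi_p$ equal to $1$ near $p$. Then
\[
q^c=\hat q-\nabla\sum_p\chi_p\sigma_p
\]
is closed and has compact support in $X^\times$.

\begin{lemma}\label{fp}
For $q,q'\in\B$ we have $D(q,q')=I(q^c,q'^c)$.
\end{lemma}

\begin{proof}
Other choices change $q^c$ by an element of $\nabla W(V)$, which is $I$-orthogonal to all closed $L^2$ forms. So we may take $\sigma_p=\sum c_\beta z^\beta/\beta$, with $\chi_p$ supported in $|z|<\varepsilon$. Stokes' theorem on these discs gives
\[
I(q^c,q^c)=\int_{|z|>\varepsilon}|\hat q|^2+\pi\sum_p\sum_{\beta\neq0}\frac{|c_\beta|^2}{\beta}\,\varepsilon^{2\beta}.
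\]
The left side does not depend on $\varepsilon$, so it is the constant term of the integral. Now polarize.
\end{proof}

Thus $D$ is the intersection form of the first variations of the monodromy. It is determined by the oper and its invariant Hermitian form, without reference to the linearized system.

\begin{lemma}\label{prim}
If $q\in\B$, then near each $p$ the form $\hat q$ has a single valued primitive whose components in the coordinate $t$ are $O(|z|)$, together with their derivatives. If no $\gamma_\alpha(p)$ is an integer, then $\B=\Q$.
\end{lemma}

\begin{proof}
In the Drinfeld--Sokolov gauge we must solve
\[
z\sigma'+[f+P(z),\sigma]=\sum_jq_jv_j=O(z).
\]
The Frobenius method gives a solution $\sigma^*=\sum_{k\ge1}z^k\pi_k(\log z)$, where the $\pi_k$ are polynomials of bounded degree. Logarithms can occur only if some $\alpha(\theta)=\hgt\alpha+\gamma_\alpha(p)$ is an integer. This proves the second claim.

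Let $q\in\B$, let $\sigma$ be a single valued primitive, and let $M$ denote continuation around $p$. The multivalued flat section $\sigma^*-\sigma$ is killed by a power of $M-1$. As $M$ is unitary on flat sections, it is killed by $M-1$. So $\sigma^*$ is single valued, hence holomorphic and zero at $z=0$. Finally apply $n^{-1}$, which is bounded with all its derivatives.
\end{proof}

We now describe $\B$ by $L^2$ forms. Put
\begin{equation}\label{A}
\A=L^2\Omega^{1,0}(V_{\ge0})\oplus L^2\Omega^{0,1}(V_{\ge1}),\qquad N=\nabla W(V_{\ge1}).
\end{equation}
By \eqref{nabla}, $N\subset\A$. Let $Z\supset N$ be the space of forms in $\A$ which are closed on $X^\times$ in the sense of distributions. The form $I$ descends to $Z/N$.

\begin{theorem}\label{iso}
There is an isomorphism $\B\cong Z/N$ which carries $D$ to $I$ and carries $\B_0$ to $(Z\cap\nabla W(V))/N$.
\end{theorem}

\begin{proof}
By \eqref{asym}, in the coordinate $t$ the metric on the root space of $\alpha$ is comparable to $|z|^{-2\alpha(\theta)}$ times a constant metric. So near $S$ it is bounded below on $V_{\ge0}$ and bounded above on $V_{\le0}$.

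For $q\in\B$ take the primitives $\sigma_p$ of Lemma \ref{prim}, chosen linearly in $q$. Write $\sum\chi_p\sigma_p=\sigma_{\le0}+\sigma_{\ge1}$. The upper bound on the metric gives $\sigma_{\le0}\in W(V)$. Define
\[
a_q=\hat q-\nabla\sigma_{\ge1}=q^c+\nabla\sigma_{\le0}.
\]
The first expression shows that $a_q$ has the type required in \eqref{A}. The second shows that it is in $L^2$. So $a_q\in Z$, and by Lemma \ref{fp},
\[
I(a_q,a_{q'})=I(q^c,q'^c)=D(q,q').
\]

Conversely, let $a\in Z$. Apply Lemma \ref{DS} to $a_z$. By uniqueness the local decompositions patch together. This gives a distributional section $s$ of $V_{\ge1}$ such that, in the Drinfeld--Sokolov gauge,
\[
a-\nabla s=q\,dz+y\,d\bar z,\qquad q\in\mathfrak v,\quad y\in\mathfrak n .
\]
Closedness means $\p_{\bar z}q=\nabla_zy$. By Lemma \ref{DS} again, $y=0$ and $q$ is holomorphic. Thus
\begin{equation}\label{dec}
a=\hat q+\nabla s\quad\text{on }X^\times .
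\end{equation}

We claim that $q\in\B$. The lower bound on the metric shows that the components of $a$ are square integrable on the half cylinder at $p$. Each $q_j$ is a linear differential expression in these components, with coefficients bounded together with all derivatives. Hence the translates of $q_j$ tend to $0$ as distributions when $\operatorname{Re}t\to-\infty$. Since $q_j$ is holomorphic and periodic, $q_j=O(z)$. So $q\in\Q$.

Next split $V$ on the half cylinder into flat unitary line bundles. A summand with non-trivial holonomy has no cohomology. In a trivial summand the period of $a$ is the same on almost every circle, and it vanishes because $a\in L^2$. So $a$ is exact near $p$. By \eqref{dec} so is $\hat q$, which proves the claim.

The map $a\mapsto q$ vanishes on $N$ and sends $a_q$ to $q$. If $q=0$, then $a=\nabla s$, and $s\in W(V_{\ge1})$ by Lemma \ref{sob}. Hence this map is an isomorphism $Z/N\to\B$. By \eqref{dec}, $\hat q$ is exact on $X^\times$ if and only if $a$ is. By Lemma \ref{sob} this means $a\in\nabla W(V)$.
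\end{proof}

\section{Proof of Theorem \ref{main}: Counting negative squares}\label{s:proof}

Let $\mathcal K=\mathcal K_+\oplus\mathcal K_-$ be a Hilbert space, with projections $P_\pm$ and the form $I(x,x)=\|P_+x\|^2-\|P_-x\|^2$. Orthogonal complements below refer to $I$. For a subspace $M$, let $\operatorname{neg}M$ be the largest dimension of a negative definite subspace of $M$. The next lemma is standard \cite{Bo}; we include the short proof.

\begin{lemma}\label{pont}
\begin{itemize}
\item[(1)] Let $N$ be a closed subspace on which $I$ vanishes, and suppose that $P_-N$ has finite codimension $k$ in $\mathcal K_-$. Then $N^\perp/N$ is again a space of the above kind, with negative part of dimension $k$.
\item[(2)] If $\dim\mathcal K_-=k<\infty$ and $M$ is a closed subspace, then
\[
\operatorname{neg}M+\operatorname{neg}M^\perp+\dim(M\cap M^\perp)=k .
\]
\end{itemize}
\end{lemma}

\begin{proof}
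(1) The space $N$ is the graph of an isometry between the closed subspaces $P_-N$ and $P_+N$. Let $\mathcal K'_\pm$ be the Hilbert complement of $P_\pm N$ in $\mathcal K_\pm$. Then $N^\perp=N\oplus\mathcal K'_+\oplus\mathcal K'_-$.

(2) Apply (1) to $R=M\cap M^\perp$. The negative part of $R^\perp/R$ has dimension $k-\dim R$. In this space $M/R$ is closed and non-degenerate, with orthogonal complement $M^\perp/R$. The form differs from a Hilbert product by a form of finite rank, so its restriction to $M/R$ is represented by an invertible operator. Hence $R^\perp/R=M/R\oplus M^\perp/R$, and the negative indices add.
\end{proof}

We apply this to $\A=\A_+\oplus\A_-$, the decomposition by type in \eqref{A}. For the moment let $u$ solve \eqref{todak}. The orthogonal complement of $\A$ among all $L^2$ forms is its conjugate
\[
\bar\A=L^2\Omega^{1,0}(V_{\le-1})\oplus L^2\Omega^{0,1}(V_{\le0}),
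\]
and $\nabla W(V_{\le-1})\subset\bar\A$. For $\xi\in W(V_0)$, the component of $\nabla\xi$ in $\A$ is
\[
T\xi=\xi_z\,dz-[\Theta,\xi]\,d\bar z .
\]
Extend $Q$ to a Hermitian form on $W(V_0)$; its index and nullity do not change. We have $\int|\xi_z|^2=\frac14\int|d\xi|^2$ and $(e_j,f_j)=2/(\alpha_j,\alpha_j)$. Together with \eqref{boch} and $[F,\xi]=0$, this gives the two key identities
\begin{equation}\label{key}
I(T\xi,T\xi)=\tfrac14Q(\xi),\qquad I(T\xi,\nabla s)=0\quad\text{for }s\in W(V_{\ge1}).
\end{equation}

\begin{lemma}\label{codim}
If all $k_i\ge0$, then $\nabla$ is injective on $W(V_{\ge1})$, the space $N$ is closed, and $P_-N$ has codimension $\kappa$ in $\A_-$.
\end{lemma}

\begin{proof}
Let $s\in W(V_{\ge1})$. By \eqref{boch}, $\|\nabla^{1,0}s\|\le\|\nabla^{0,1}s\|$. So if $\nabla^{0,1}s=0$, then $\nabla s=0$. The component of $s$ of lowest degree is then killed by $\ad f$, and hence $s=0$. Thus $\nabla^{0,1}:W(V_{\ge1})\to\A_-$ is injective. It is a compact perturbation of $\bar\p$, so it is Fredholm of index $-\kappa$ by Lemma \ref{RR}. In particular it is bounded below, and $N$ is closed.
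\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now $F=0$, so $I$ vanishes on $N$. By Lemmas \ref{pont} and \ref{codim}, the space
\[
\Pi=N^\perp/N\qquad(N^\perp\subset\A)
\]
has negative part of dimension $\kappa$. By \eqref{key}, $T$ induces a bounded map $T':W(V_0)\to\Pi$ which pulls $I$ back to $\frac14Q$. The form $Q$ is coercive on a closed subspace of finite codimension, and $T'$ is bounded below there. So the image $M$ of $T'$ is closed, and
\begin{equation}\label{M}
\ind(u)=\operatorname{neg}M,\qquad \nul(u)=\dim\ker T'+\dim(M\cap M^\perp).
\end{equation}

\emph{The complement of $M$.} A form $a\in\A$ is automatically orthogonal to $\nabla W(V_{\le-1})$. It represents an element of $M^\perp$ exactly when it is also orthogonal to $\nabla W(V_{\ge1})$ and to $\nabla W(V_0)$. These three conditions together say that $a$ is closed. Thus $M^\perp=Z/N$, and Theorem \ref{iso} identifies it with $(\B,D)$. Since $M$ is closed, $M\cap M^\perp$ is the radical of $M^\perp$. Therefore
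\[
\operatorname{neg}M^\perp=d_-,\qquad\dim(M\cap M^\perp)=d_0 .
\]
Lemma \ref{pont}(2) and \eqref{M} give $\ind(u)=\kappa-d_--d_0$.

\emph{The kernel of $T'$.} For $\sigma\in W(V)$, the component of $\nabla\sigma$ in $\A$ is $T\sigma_0+\nabla\sigma_{\ge1}$. Since $\nabla$ is injective on $W(V_{\ge1})$, the map $\sigma\mapsto\sigma_0$ identifies
\[
\{\sigma\in W(V):\nabla\sigma\in\bar\A\}\big/W(V_{\le-1})
\]
with $\ker T'$. By conjugation this space has the same dimension as
\[
Y=\{\sigma\in W(V):\nabla\sigma\in\A\}\big/W(V_{\ge1}).
\]
Now $\nabla$ maps $Y$ onto $(Z\cap\nabla W(V))/N$, which has dimension $b$ by Theorem \ref{iso}. The kernel of this map consists of the classes of flat sections. Flat sections lie in $W(V)$, and no non-zero one lies in $W(V_{\ge1})$. Hence $\dim\ker T'=c+b$, and \eqref{M} gives $\nul(u)=c+b+d_0$.

The last assertion of the theorem follows because $b\le d_0$.
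\end{proof}

The proof shows that the $V_0$-components of flat sections form a $c$-dimensional space of Jacobi fields. We call these \emph{trivial}. They come from deforming the invariant Hermitian form while keeping the oper fixed.

\begin{proof}[Proof of Corollary \ref{weyl}]
Riemann--Roch gives $\dim\Q=d$, and $d_-+d_0\le\dim\B\le d$. This proves the first two claims. By Gauss--Bonnet,
\[
\sum_ja_{ij}\int_Xe^{u_j}=4\pi\Big(2-2g+\sum_p\gamma_i(p)\Big).
\]
Sum these identities over all positive roots, using $\sum_{\alpha\in R^+}\alpha(h_j)=2$. The result is
\[
\kappa-\frac1{2\pi}\sum_j\int_Xe^{u_j}=(g-1)|R^+|+\sum_{p,\alpha}\big(\lceil\gamma_\alpha(p)\rceil-\gamma_\alpha(p)\big).
\]
The last sum lies between $0$ and $|S|\,|R^+|$. Combining this with $\kappa-d\le\ind(u)\le\kappa$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
(1) Let $Y\subset W(V_0)$ be a subspace on which $Q$ is negative definite. Take $0\ne\xi\in Y$ and $s\in W(V_{\ge1})$. By \eqref{key} and \eqref{boch},
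\[
I(T\xi+\nabla s,T\xi+\nabla s)\le\tfrac14Q(\xi)<0 .
\]
Hence $P_-(T\xi+\nabla s)\neq0$. So $Y$ injects into $\A_-/P_-N$, which has dimension $\kappa$ by Lemma \ref{codim}.

(2) Let $Y$ be the space of $\sigma\in W(V_{\le0})$ such that $\nabla^{0,1}\sigma$ has no component in $V_{\le0}$. It is the kernel of a compact perturbation of $\bar\p$, so $\dim Y\ge\kappa'$ by Lemma \ref{RR}. For $\sigma\in Y$ we have $\nabla\sigma=T\sigma_0+a$, where $a\in\bar\A$ is of type $(1,0)$. Since $\ad F\le0$ on $V_{\le0}$, identities \eqref{key} and \eqref{boch} give
\[
\tfrac14Q(\sigma_0)+\|a\|^2=I(\nabla\sigma,\nabla\sigma)\le0 .
\]
Thus $Q(\sigma_0)\le0$. If $\sigma_0=0$, then $a=0$, so $\sigma$ is a flat section of $V_{\le-1}$. Its conjugate is a flat section of $V_{\ge1}$, and it vanishes by the injectivity of $\ad f$. So $Q\le0$ on a space of dimension at least $\kappa'$.
\end{proof}

\begin{example}[Two sources on the sphere]\label{ex:two}
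Let $X=\mathbb P^1$ and $S=\{0,\infty\}$. Then $\Q=0$. So for every simple $\g$ and every solution, all Jacobi fields are trivial, and
\[
\ind(u)=\sum_jm_j^2+\sum_{\alpha\in R^+}\big(\lceil\gamma_\alpha(0)\rceil+\lceil\gamma_\alpha(\infty)\rceil\big).
\]
The monodromy is generated by one unitary element, so
\[
\nul(u)=c=r+2\,\#\{\alpha\in R^+:\gamma_\alpha(0)\in\mathbb Z\}.
\]
The same formula holds at $\infty$. It follows that $\ind(u)+\nul(u)=\kappa'$, so both parts of Theorem \ref{compare} are equalities. For $\g=\mathfrak{sl}_N$ these are the solutions of Theorem B.
\end{example}

\begin{example}[Integer weights]\label{ex:int}
Suppose that all $\gamma_i(p)$ are integers. On a torus $\kappa=\kappa'$. By Theorem \ref{compare}, all non-degenerate solutions then have the same index $\sum_{p,\alpha}\gamma_\alpha(p)$. So they contribute to the degree with the same sign.

On the sphere the monodromy of $V$ is trivial and $\B=\B_0$. Hence
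\[
\ind(u)=\kappa-b,\qquad\nul(u)=\dim\g+2b .
\]
For $r=1$ this is the situation of \cite{EK}.

Now let $\g=\mathfrak{sl}_N$ and suppose that $S$ lies on a circle. We claim that $b=0$. Up to a common factor, the scalar solutions of the oper form an $N$-dimensional space of polynomials with prescribed ramification at $S$ and none elsewhere. This space is a point of a zero dimensional intersection of Schubert varieties, and that intersection is transversal by \cite{MTV}.

Let $q\in\B_0$, say $\hat q=\nabla\sigma$. The deformed oper has flat sections $(1-\varepsilon\sigma)\Psi$ to first order, where $\Psi$ runs over the flat sections of the standard representation. Near each $p$, Lemma \ref{prim} shows that $\sigma$ is a flat section plus $O(z)$. The first part only changes the basis of solutions, and the second does not lower orders of vanishing. So the deformation is tangent to the Schubert intersection. By transversality it does not move the space of solutions, and $q=0$.

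Thus, for any number of integer sources on a circle, every solution has index $\kappa$ and only trivial Jacobi fields.
\end{example}

\begin{example}[One accessory parameter]\label{ex:one}
Let $\g=\mathfrak{sl}_3$, $X=\mathbb P^1$ and $S=\{0,1,\infty\}$, with no $\gamma_\alpha(p)$ an integer. Then $\B=\Q$ is spanned by $dz^3/z^2(z-1)^2$. The highest root vector is central in $\mathfrak n$, so $D$ is a positive multiple of
\[
\operatorname{f.p.}\int_{\mathbb C}\frac{e^{-u_1-u_2}}{|z(z-1)|^4}\,dx\,dy .
\]
The index of $u$ is
\[
\kappa=5+\sum_{p\in S}\big(\lceil\gamma_1(p)\rceil+\lceil\gamma_2(p)\rceil+\lceil\gamma_1(p)+\gamma_2(p)\rceil\big)
\]
if this number is positive, and $\kappa-1$ otherwise.

Finally consider \eqref{mfe} with $\rho\notin4\pi\mathbb Z$. The monodromy around $0$ is a non-trivial commutator in $SO(3)$, so $c=0$. Here $\B=\mathbb C\,dz^2$, and $D$ is a positive multiple of
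\[
D(u)=\operatorname{f.p.}\int_Ee^{-u}\,dx\,dy .
\]
The solution is degenerate exactly when $D(u)=0$. Its index is $\lceil\rho/4\pi\rceil$ if $D(u)>0$, and $\lceil\rho/4\pi\rceil-1$ otherwise.
\end{example}

\end{document}
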